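\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\scac}{\mathsf{SCAC}}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\wwkl}{\mathsf{WWKL}}
\newcommand{\psrt}{\mathsf{psRT}}
\newcommand{\trrt}{\mathsf{trRT}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\dn}[1]{{\downarrow_{#1}}}
\newcommand{\rR}[1]{\mathrel{R_{#1}}}
\newcommand{\rS}[1]{\mathrel{S_{#1}}}
\newcommand{\st}{\mathrm{st}}

\title{Monochromatic paths and transitive colorings\\ in reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how the number of colors affects two consequences of the
chain-antichain principle. Pseudo Ramsey's theorem for pairs forms a strict
hierarchy: for every $k \geq 2$, the $k$-color statement does not imply the
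$(k+1)$-color statement, even over $\omega$-models of weak weak K\"onig's lemma.
This sharpens a separation of Patey and settles a problem left open by him and by
Steila and Yokoyama. In contrast, Ramsey's theorem for transitive $k$-colorings is
equivalent to the ascending descending sequence principle for every $k \geq 2$.
This answers a question of Hirschfeldt and Shore.
\end{abstract}

\section{Introduction}

A Ramsey-type theorem can be read as a problem. Its instances are colorings, and
its solutions are infinite sets on which the coloring is simple. Reverse
mathematics compares such problems over the base theory $\rca$, whose
$\omega$-models are the Turing ideals. To show that a problem $\mathsf P$ does not
imply a problem $\mathsf Q$, it is enough to find a property of oracles which
prevents them from solving some $\mathsf Q$-instance, and which survives the
addition of a well-chosen solution to any $\mathsf P$-instance.

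For Ramsey's theorem itself, every fixed number $k \geq 2$ of colors gives the same
strength, since one can merge colors and apply the theorem repeatedly. We study two
weakenings for which this argument is not available.

\begin{definition}[Pseudo Ramsey's theorem]
An \emph{$i$-path} for a coloring $f : [\mathbb N]^2 \to k$ is a finite or infinite
set $\{x_0 < x_1 < \dots\}$ whose consecutive pairs all have color~$i$.
$\psrt^2_k$ is the statement ``Every $f : [\mathbb N]^2 \to k$ has an infinite
$i$-path for some $i<k$''.
\end{definition}

\begin{definition}[Transitive Ramsey's theorem]
A coloring $f : [\mathbb N]^2 \to k$ is \emph{transitive} if $f(x,y) = f(y,z) = i$
implies $f(x,z) = i$ for all $x<y<z$ and $i<k$. $\trrt^2_k$ is the statement
``Every transitive $f : [\mathbb N]^2 \to k$ is constant on the pairs of some
infinite set''.
\end{definition}

For $k \geq 2$, both statements follow from the chain-antichain principle ($\cac$),
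which gives an infinite chain or antichain in every infinite partial order. Both
imply the ascending descending sequence principle ($\ads$), which gives an infinite
monotone sequence in every infinite linear order~\cite{HS,MYY,SY}.

Hirschfeldt and Shore~\cite{HS} proved that $\trrt^2_2$ is equivalent to $\ads$,
and asked whether more colors give more strength. Patey~\cite{Patey} and,
independently, Steila~\cite{SY} proved that $\psrt^2_2$ is equivalent to $\ads$ as
well. Lerman, Solomon and Towsner~\cite{LST} separated $\ads$ from the stable
version $\scac$ of $\cac$. Patey~\cite{Patey} extended this to
\[
  \rca + \psrt^2_k + \wwkl \nvdash \scac,
\]
where $\wwkl$ asserts that every binary tree of positive measure has a path.
Towsner~\cite{Towsner} then built an $\omega$-model of weak K\"onig's lemma ($\wkl$)
and of every $\trrt^2_k$ in which $\cac$ fails. None of these results compares $k$
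colors with $k+1$ colors. That problem is left open in~\cite{Patey,SY} for
$\psrt^2_k$ and in~\cite{HS,Towsner} for $\trrt^2_k$.

In this paper, we solve it in both cases, with opposite answers.

\begin{theorem}\label{thm:strict}
For every $k \geq 2$, there are a computable stable coloring
$f : [\omega]^2 \to k+1$ and an $\omega$-model of $\rca + \psrt^2_k + \wwkl$ which
contains no infinite monochromatic path for~$f$. In particular,
$\rca + \psrt^2_k + \wwkl \nvdash \psrt^2_{k+1}$.
\end{theorem}

\begin{theorem}\label{thm:collapse}
For every $k \geq 2$, $\rca \vdash \ads \leftrightarrow \trrt^2_k$.
\end{theorem}

Since $\ads + \scac$ implies $\cac$~\cite{HS}, and hence $\psrt^2_{k+1}$,
Theorem~\ref{thm:strict} contains Patey's separation. Ordering the statements by
strength over $\rca$, we obtain
\[
  \ads \equiv \trrt^2_2 \equiv \trrt^2_3 \equiv \dots \equiv \psrt^2_2
  < \psrt^2_3 < \psrt^2_4 < \dots < \cac.
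\]
Theorem~\ref{thm:collapse} has a short proof, given in Section~\ref{sec:trans}. The
core of Theorem~\ref{thm:strict} is a statement about a finite game, proved in
Section~\ref{sec:game}. Section~\ref{sec:imm} turns it into a preservation theorem,
in the framework of~\cite{PateyIter,Patey}.

\subsection{Notation and definitions}

We identify $k$ with $\{0,\dots,k-1\}$. We write $E<F$ if every element of $E$ is
below every element of $F$, and $F>b$ for $\{b\}<F$. The symbol $\preceq$ denotes
the initial segment relation, for sequences and for sets. Given a coloring, we write
$x \to_i y$ if $x<y$ and some $i$-path starts at $x$ and ends at~$y$. A coloring $f$
is \emph{stable} if $\lim_y f(x,y)$ exists for every~$x$.

\section{$\ads$ and transitive colorings}\label{sec:trans}

We compare integers lexicographically by their sets of predecessors in each color.
A set which is monotone for all these orders either omits a color or is
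prehomogeneous.

\begin{proof}[of Theorem~\ref{thm:collapse}]
A linear order induces a transitive 2-coloring, so $\trrt^2_k$ implies $\ads$. We
prove the converse by external induction on $k$, the case $k=1$ being trivial. Let
$f : [\mathbb N]^2 \to k$ be transitive. For $i<k$, put
\[
  N_i(y) = \{w<y : f(w,y) = i\}, \qquad r_i(y) = \sum_{w \in N_i(y)} 2^{-w}.
\]
If $N_i(x) \neq N_i(y)$, then the set containing the least element of their
symmetric difference has the larger sum. Let $x <_i y$ if $r_i(x) < r_i(y)$, or if
$r_i(x) = r_i(y)$ and $x<y$. By $k$ applications of $\ads$, there is an infinite set
$H$ which is ascending or descending for each of the linear orders $<_i$.

\begin{itemize}
\item Case 1: $H$ is descending for some $<_i$. If $x<y$ and $f(x,y) = i$, then
$N_i(x) \subsetneq N_i(y)$ by transitivity, so $x <_i y$. Hence color $i$ does not
occur on $H$, and the induction hypothesis applies to $f$ restricted to~$H$.

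\item Case 2: $H$ is ascending for every $<_i$. Let $x<y$ be in $H$. We claim that
$f(w,x) = f(w,y)$ for all $w<x$. Otherwise, take the least counterexample $w$ and
let $i = f(w,x)$. Then $w$ belongs to $N_i(x)$ and is the least element of the
symmetric difference of $N_i(x)$ and $N_i(y)$. So $y <_i x$, a contradiction.
Therefore the color of a pair from $H$ depends only on its first element. The
pigeonhole principle for $k$ colors, which is provable in $\rca$, gives an infinite
homogeneous set. \qed
\end{itemize}
\end{proof}

\section{A game on covers by partial orders}\label{sec:game}

For an arbitrary coloring, the relations $\to_i$ are transitive, but they may
overlap. We now study finite structures of this kind. Throughout the section,
$K \geq 3$ is fixed, and the letters $i$ and $\nu$ denote colors below~$K$.

A \emph{cover} is a finite linearly ordered set with transitive relations
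$R_0,\dots,R_{K-1}$ whose union is~$<$. Subsets carry the induced structure. We
write $\dn{i}w = \{x : x \rR{i} w\}$, and call a set $U$ \emph{$i$-closed} if
$\dn{i}w \subseteq U$ for every $w \in U$.

\begin{definition}[Frames and moves]
A \emph{frame at $w$} in a cover $A$ is a tuple $(U_i)_{i<K}$ such that each $U_i$
is $i$-closed and contains $\dn{i}w$, and $\bigcup_i U_i = A \setminus \{w\}$. A
\emph{move} consists of such a frame and a color~$\nu$. It appends a new last point
$t$ with
\[
  \dn{\nu}t = U_\nu \cup \{w\}, \qquad \dn{i}t = U_i \quad (i \neq \nu).
\]
The only move on the empty cover appends a point.
\end{definition}

The result of a move is a cover. In a frame at $w$, no point of $U_i$ is $R_i$-above
$w$, because $w \notin U_i$. If $w$ is the last point, then $(\dn{i}w)_{i<K}$ is a
frame at $w$, so some move is always available.

\begin{definition}[Free sets]
A subset $Y$ of a cover $A$ is \emph{free} if every frame of $Y$ is the trace on $Y$
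of a frame of~$A$. A point $w$ is \emph{free} if $\{w\}$ is free, that is, if $A$
has a frame at~$w$.
\end{definition}

Thus every move on a free subset \emph{lifts} to a move on the whole cover.

Once a move on $A$ has been chosen, one can replay after $A$ any sequence of moves
which builds a cover $B$ from the empty cover, so that all points of $B$ have the
predecessors in $A$ prescribed by the chosen move. It suffices to add these
predecessors to each frame. We then call $B$ a \emph{module}, \emph{opened} by the
chosen move.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item[(a)] A free subset of a free subset is free.
\item[(b)] If $Y$ is free in $A$, and $A$ is an initial segment of $A'$, then
$Y \cup (A' \setminus A)$ is free in $A'$. In particular, final segments are free.
\item[(c)] If $B$ is a module played after $A$, with last point $z$, then
$A \cup \{z\}$ is free in $A \cup B$.
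\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. For (b), let $U$ be a frame of $Y \cup (A' \setminus A)$
at~$w$. If $w \in Y$, let $W$ be a frame of $A$ with the same trace on $Y$ as~$U$.
Otherwise, let $W_i = \dn{i}w$. The union of $W_i$ with the $i$-closure of $U_i$ in
$A'$ gives the required frame. For (c), let $U$ be a frame of $A \cup \{z\}$ at~$w$.
If $w \in A$, add $B$ to each $U_i$ containing~$z$. If $w = z$, add $\dn{i}z$ to
each~$U_i$. \qed
\end{proof}

Given a cover $\pi$ and non-empty covers $C_a$ for $a \in \pi$, let $\pi[C]$ be the
ordered sum of the \emph{blocks} $C_a$, where for $a<b$, $x \in C_a$ and
$y \in C_b$, we set $x \rR{i} y$ iff $a \rR{i} b$. We write $C \oplus_\nu C'$ when
$\pi$ consists of two points related by $R_\nu$ only. If $U$ is a frame of $\pi$ at
$w$ and $W$ is a frame of $C_w$, then
\begin{equation}\label{eq:frame}
  \Bigl(W_i \cup \bigcup_{a \in U_i} C_a\Bigr)_{i<K}
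\end{equation}
is a frame of $\pi[C]$. It follows that $C_w$ is free in $\pi[C]$ whenever $w$ is
free in~$\pi$. It also follows that choosing one free point of each $C_a$ gives a
free subset of $\pi[C]$.

A block is \emph{padded} if it has the form $\{b\} \oplus_0 (\{b'\} \oplus_1 H)$.
The points $b$ and $b'$ and the module $H$ can be played in turn, using frames at
the last point to add $b'$ and to open~$H$. For each $\nu$, some move on a padded
block relates all its points to the new point by $R_\nu$ only. Indeed, put
everything except $b$ in $U_\nu$ if $\nu \neq 0$, and everything except $b'$ in
$U_0$ if $\nu = 0$. By~(\ref{eq:frame}), if all blocks are padded, then every move
on $\pi$ induces a move on $\pi[C]$ which treats each point of $C_a$ like~$a$. We
can therefore \emph{play on blocks}: carry out any sequence of moves, replacing each
point by a padded module whose part $H$ is played as we wish.

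The next lemma is an online pigeonhole principle. In it, a strategy is a rule for
choosing moves from the empty cover on. It may use any information revealed about
the points which it has played.

\begin{lemma}\label{lem:pigeon}
Suppose that each point receives one of $r \geq 1$ tags as soon as it is played. Let
$Q_0,\dots,Q_{r-1}$ be strategies which halt within $q$ moves. There is a strategy
which halts within $q^r$ moves with, for some $c<r$, a free set of points of tag $c$
forming a finished play of~$Q_c$. Each $Q_c$ is consulted only about sets which are
free at that time.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Maintain a free set $Y$ of
points of tag $0$ forming a partial play of $Q_0$. Lift the next move of $Q_0$, and
use it to open a module. In this module, follow the strategy for the tags
$1,\dots,r-1$. If it finishes and no point has received tag $0$, then we are done,
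since the module is a final segment. Otherwise, stop at the first point $z$ of
tag~$0$. By Lemma~\ref{lem:free}, $Y \cup \{z\}$ is free, and it extends the play
of~$Q_0$. \qed
\end{proof}

\begin{definition}[Plans]
A \emph{plan} $P$ of \emph{height} $n$ over a finite non-empty alphabet $L$ assigns
to each $\sigma \in L^m$, for $m \leq n$, a cover $P(\sigma)$ on $\{0,\dots,m\}$, so
that $P(\sigma a)$ is always obtained from $P(\sigma)$ by a move.
\end{definition}

Plans $P_0,\dots,P_{k-1}$ determine a game between two players, called Builder and
Painter as in online Ramsey theory. A \emph{position} is a cover together with
\begin{itemize}
\item transitive relations $S_0,\dots,S_{k-1}$ whose union is $<$, and
\item a letter $\ell_j(Y)$ from the alphabet of $P_j$, for each $j<k$ and each
non-empty set $Y$ of points.
\end{itemize}
The game starts from the empty position. In each round, Builder makes a move, and
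Painter \emph{answers} by extending the $S_j$ and the $\ell_j$ to the new point.
There are finitely many possible answers.

A set $\{y_0 < \dots < y_m\}$ is a \emph{$j$-run} if
$y_0 \rS{j} y_1 \rS{j} \cdots \rS{j} y_m$ and its cover is isomorphic to
$P_j(\sigma)$, where $\sigma(a) = \ell_j(\{y_0,\dots,y_a\})$ for $a<m$. The run is
\emph{complete} if $m$ is the height of~$P_j$. Builder \emph{wins} as soon as the
position contains a complete $j$-run for some~$j$.

\begin{theorem}\label{thm:game}
If $1 \leq k < K$, then for all plans $P_0,\dots,P_{k-1}$, Builder has a strategy
which wins within a bounded number of rounds.
\end{theorem}

The idea is as follows. If Painter avoids losing, then there is a finite gadget on
which one move forces him to use each of his relevant relations. Making this move
transfers information from the gadget to the new points, and among those points
Builder makes a fresh gadget. Using a spare color, Builder first prepares gadgets
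which Painter must distinguish from one another. He then keeps copying them while
playing any strategy he likes. In the end, he selects points between which one of
the $S_j$ cannot occur, and wins by induction.

\begin{proof}
We use induction on~$k$. If $k=1$, Builder follows $P_0$. Let $k \geq 2$. For each
$j<k$, let $Q_j$ be a bounded winning strategy for the game in which $P_j$, $S_j$
and $\ell_j$ are omitted. Suppose for contradiction that the theorem fails for
$P_0,\dots,P_{k-1}$.

Call a class $\Acal$ of isomorphism types of positions \emph{safe} if
\begin{enumerate}
\item[(S1)] it contains the empty position, and no position won by Builder;
\item[(S2)] it is closed under taking free subsets;
\item[(S3)] every move on a member of $\Acal$ has an answer in $\Acal$.
\end{enumerate}
The positions from which Builder cannot win in a bounded number of rounds form a
safe class. Indeed, a strategy from a free subset lifts to the whole position by
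Lemma~\ref{lem:free}(b), which gives (S2), and (S3) holds because there are finitely
many answers. For the latter reason, the intersection of a chain of safe classes is
safe. Fix a minimal safe class~$\Acal$.

From now on, Painter always answers within $\Acal$, and ``answer'' means such an
answer. Every position reached in a play is then in $\Acal$, and so are its free
subsets. A \emph{copy} of a position is a subset isomorphic to it as a position. If
$E<B$, we call $B$ \emph{uniform over $E$} if the positions $E \cup \{z\}$, for
$z \in B$, are all isomorphic.

\begin{lemma}\label{lem:force}
Let $A, B \in \Acal$ be non-empty.
\begin{enumerate}
\item[(a)] In any module, Builder can produce a free copy of $B$ which is uniform
over a given set of earlier points.
\item[(b)] There is a position $\pi[C] \in \Acal$ with padded blocks such that each
$C_a$ contains a free copy $B_a$ of $B$, uniform over the earlier blocks, and the
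set of last points of the $B_a$ contains a free copy of~$A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Acal'$ consist of the members of $\Acal$ from which Builder cannot reach, in a
bounded number of rounds, a position with a free copy of~$B$. As above, $\Acal'$
satisfies (S2) and (S3). It omits $B$, so by minimality it omits the empty position.
Thus Builder has a bounded strategy producing a free copy of~$B$. For (a), apply
Lemma~\ref{lem:pigeon} with this strategy for every tag, the tag of a point being
its isomorphism type over the given set.

For (b), play on blocks the strategy producing a free copy of $A$, and use (a) in
each block. After each block, the last points of the $B_a$ form a free set. They
therefore form a position in $\Acal$, and it is this position that we show to the
strategy. \qed
\end{proof}

When using part (b), we identify $a \in \pi$ with the last point of~$B_a$. Thus
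$A \subseteq \pi \subseteq \pi[C]$, each set being free in the next one.

Consider pairs $(A,\mu)$, where $\mu$ is a move on a non-empty $A \in \Acal$. Say
that $(D,\delta)$ \emph{contains} $(A,\mu)$ if $D$ has a free copy of $A$ in which
the point appended by $\delta$ has the predecessors prescribed by~$\mu$. This
relation is transitive. By Lemma~\ref{lem:free}(b), every answer to $\delta$ then
restricts to an answer to~$\mu$.

\begin{lemma}\label{lem:simul}
Any two pairs $(A,\mu)$ and $(A',\mu')$ are contained in a common pair.
\end{lemma}
\begin{proof}
Playing on blocks, we obtain $B = G \oplus_0 (G' \oplus_1 G'') \in \Acal$, where $G$
and $G'$ contain free copies of $A'$. Let $\mu$ have color $\nu$ and a frame at~$w$.
If $\nu \neq 0$, every frame of $G$ extends to $B$ by adding $G' \cup G''$ to its
$\nu$-th component. If $\nu = 0$, every frame of $G'$ extends to $B$ by adding
$G \cup G''$ to its $0$-th component. In both cases, $B$ has a free copy of $A'$ on
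which the frame of $\mu'$ is the trace of a frame $W$ of $B$, with the last point of
$B$ lying in $W_\nu$ only.

Apply Lemma~\ref{lem:force}(b) to $A$ and~$B$. Extend the frame of $\mu$ to $\pi$,
extend $W$ from $B_w$ to $C_w$, and combine them by~(\ref{eq:frame}). With the color
of $\mu'$, this gives a move which acts as $\mu$ on $A$, and as $\mu'$ on the copy
of $A'$ in $B_w$. This copy is free in $\pi[C]$ because $w$ is free in~$\pi$. \qed
\end{proof}

The next lemma selects the relations of Painter which matter. In it,
$X \oplus_\nu \{t\}$ denotes any position with that cover which extends the
position~$X$. A ``free point of $X$'' always means a point which is free in $X$
itself.

\begin{lemma}\label{lem:probe}
There are a non-empty $J \subseteq k$, a non-empty $M \in \Acal$, and colors $\nu_j$
for $j \in J$, such that:
\begin{enumerate}
\item[(a)] For every $\nu$ and every $M \oplus_\nu \{t\} \in \Acal$, we have
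$z \rS{j} t$ for some free point $z$ of $M$ and some $j \in J$.
\item[(b)] Given $j \in J$ and a free copy of $M$ in some $X \in \Acal$, there is an
$X \oplus_{\nu_j} \{t\} \in \Acal$ in which $z \rS{j} t$ for some free point $z$ of
that copy.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $M$ a \emph{$J$-probe} if (a) holds. A single point is a $k$-probe. Take a
minimal $J$ for which a $J$-probe $M$ exists. Builder can play a padded block with a
free copy of $M$, and then relate the whole block to a new point by $R_0$ only. So
some $M \oplus_0 \{t\}$ is in $\Acal$, and $J \neq \emptyset$.

Fix $j \in J$. We claim that for some color $\nu_j$, every non-empty $X \in \Acal$
has an extension $X \oplus_{\nu_j} \{t\} \in \Acal$ in which no free point of $X$ is
$S_l$-below $t$ for any $l \in J \setminus \{j\}$. Otherwise, choose a
counterexample $X_\nu$ for each~$\nu$. By Lemma~\ref{lem:simul}, some member of
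$\Acal$ contains free copies of all the $X_\nu$. It is a
$(J \setminus \{j\})$-probe, contradicting minimality. The claim and (a) give~(b).
\qed
\end{proof}

Since $|J| \leq k < K$, we can fix a color $*$ different from every $\nu_j$. This is
where the additional color is used.

\begin{lemma}\label{lem:gadget}
There are a pair $(D,\delta)$ and free copies $M^j \subseteq D$ of $M$, for
$j \in J$, such that in every answer $D \cup \{t\}$ to $\delta$ and for every
$j \in J$:
\begin{enumerate}
\item[(a)] some point of $D$ is $S_j$-below $t$;
\item[(b)] no free point of $M^j$ is $S_j$-below $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:simul}, we may treat each clause and each $j$ separately.

For (a), consider the positions in $\Acal$ in which every pair lies in some $S_l$
with $l \neq j$, and which are partial plays of~$Q_j$. The one-point members of
$\Acal$ are among them. None of them is won, so there is a longest one. Let $\delta$
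be the next move of $Q_j$ on it. An answer violating (a) would be a longer such
position.

For (b), let $A$ be a longest member of $\Acal$ which is itself a $j$-run, and let
$e$ be its last point. The run is not complete, so $P_j$ and the letter $\ell_j(A)$
prescribe a next move~$\mu$. No answer to $\mu$ has $e \rS{j} t$. Apply
Lemma~\ref{lem:force}(b) to $A$ and $M$. Let $D = \pi[C]$, and let $M^j$ be the copy
of $M$ in $C_e$. It is free in $D$, since $e$ is free in $A$ and hence in~$\pi$.
Lift $\mu$ to $\pi$, and let $\delta$ be the induced move on blocks.

Let $z$ be a free point of $M^j$. Replacing $e$ by $z$ in $\pi$ gives a free subset
of $D$ with the same cover as~$\pi$. Hence $(A \setminus \{e\}) \cup \{z\}$ is free
in~$D$. By uniformity it is a copy of $A$, and $\delta$ acts on it as~$\mu$. So
$z \rS{j} t$ is impossible. \qed
\end{proof}

\begin{lemma}\label{lem:tree}
For all $n \geq 0$ and $m \geq 1$, some $\Pi \in \Acal$ contains the following
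pairwise disjoint free copies of $D$: one \emph{marker} $D_u$ for each
$u \in J^{<n}$, and a \emph{stock} of $m$ copies for each $\lambda \in J^n$. Writing
$M^j_u$ for the copy of $M^j$ in $D_u$, we can ensure that:
\begin{enumerate}
\item[(a)] If $uj \preceq \lambda$, then some free point of $M^j_u$ is $S_j$-below
every point in the stock of~$\lambda$.
\item[(b)] For each of these copies $G$, the frame of $\delta$ on $G$ is the trace
of a frame $U^G$ of $\Pi$ such that $U^G_*$ is disjoint from all the other copies.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on~$n$. For $n=0$, take distinct colors $\nu,\nu' \neq *$. Play on
blocks a chain of $m$ points related by $R_\nu$ only, with a free copy of $D$ in
each block. A frame of one block extends by putting the earlier blocks in component
$\nu$ and the later ones in component~$\nu'$.

Let $\Pi'$ work for~$n$. Start with $X = D$, which will be the marker at the root.
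For each $j \in J$ in turn, we attach a copy of $\Pi'$, indexed by the strings
beginning with $j$, while keeping all copies free and preserving~(b).

By Lemma~\ref{lem:probe}(b), choose $A = X \oplus_{\nu_j} \{e\} \in \Acal$ with
$z \rS{j} e$, where $z$ is a free point of the set $M^j$ of the root marker. Apply
Lemma~\ref{lem:force}(b) to $A$ and $B = \Pi'$. In $\pi[C]$, keep the copies of $D$
lying in $X \subseteq \pi$ and those lying in $B_e$. By uniformity, $z$ is
$S_j$-below all of $B_e$, as required by~(a).

A frame of $X$ extends to $A$ by putting $e$ in a single component
$\nu' \notin \{\nu_j,*\}$. It then extends to $\pi$, and to $\pi[C]$
by~(\ref{eq:frame}), with $B_e$ in component $\nu'$ only. A frame of $B_e$ extends
to $C_e$. Combine it by~(\ref{eq:frame}) with an extension to $\pi$ of the frame
$(\dn{i}e)_{i<K}$ of~$A$. In the result, $X$ lies in component $\nu_j$ only. So $X$
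and $B_e$ are free in $\pi[C]$, and (b) is preserved. Replace $X$ by $\pi[C]$ and go
to the next~$j$. \qed
\end{proof}

\noindent\emph{Choice of parameters.}
Let $q$ bound the number of rounds of all the $Q_j$, and choose $n \geq 1$ with
$|J|^n > q^k(|J|-1)^n$. Consider the maps $c$ which assign to each
$\lambda \in J^n$ a tuple $(c_j(\lambda))_{j \in J}$ of subsets of $J^{<n}$. Call
such a map a \emph{profile} if for every $\lambda$,
\[
  u \in c_j(\lambda) \text{ whenever } uj \preceq \lambda,
  \qquad\text{and}\qquad \bigcap_{j \in J} c_j(\lambda) = \emptyset .
\]
A profile takes any given value on at most $(|J|-1)^n$ strings, since that value
forbids at least one letter after each~$u$. So it takes more than $q^k$ values, and
for some $j = j(c)$, the coordinate $c_j$ takes more than $q$ values. Listing these
values by non-increasing size, we obtain $\lambda^c_0,\dots,\lambda^c_{q-1}$ with
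\begin{equation}\label{eq:bad}
  c_{j(c)}(\lambda^c_s) \not\subseteq c_{j(c)}(\lambda^c_{s'})
  \qquad (s<s'<q).
\end{equation}
Apply Lemma~\ref{lem:pigeon}, with all the maps $c$ as tags, and with the strategy
$Q_{j(c)}$ for a profile~$c$. The other tags will not occur, and are given the
strategy which plays one point. Let $Q$ be the resulting strategy, and let $N$ bound
its number of moves. Fix $\Pi$ as in Lemma~\ref{lem:tree}, with $m = 3^N$.

\medskip
\noindent\emph{Cells.}
Builder now plays on from~$\Pi$. The \emph{state} of a point $z$ is the tuple of
sets
\[
  \st_j(z) = \{u \in J^{<n} : \text{some free point of } M^j_u
  \text{ is $S_j$-below } z\} \qquad (j \in J).
\]
By transitivity,
\begin{equation}\label{eq:mono}
  y \rS{j} z \quad\Longrightarrow\quad \st_j(y) \subseteq \st_j(z).
\end{equation}
A set is \emph{at $\lambda$} if each of its points $z$ satisfies $u \in \st_j(z)$
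whenever $uj \preceq \lambda$. The stock of $\lambda$ is at~$\lambda$.

Let $G$ be a copy of $D$ which is free in the current position. To \emph{use} $G$,
Builder opens a module by a move lifting $\delta$ on~$G$. In this module he produces
a free copy of $D$, uniform over~$\Pi$. We call the module a \emph{cell}, and this
copy its \emph{core}. All points of the core have the same state, which we call the
state of the cell. Using a cell means using its core.

If $G$ is at $\lambda$, then so is the new cell. Indeed, when a point $z$ of the
cell is played, $G \cup \{z\}$ is free by Lemma~\ref{lem:free}, so it is an answer
to~$\delta$. Lemma~\ref{lem:gadget}(a) and~(\ref{eq:mono}) then apply. We label the
new cell with~$\lambda$.

\medskip
\noindent\emph{Simulation of $Q$.}
Builder follows $Q$ on an auxiliary cover $\pi = \{0,1,\dots\}$, and plays an
interval $E_a$ of cells for each $a \in \pi$. A \emph{sweep} is a sequence of
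consecutive cells, one with each label $\lambda \in J^n$. The interval $E_a$
consists of $3^{N-a}$ sweeps. Each cell and each stock copy is used at most once. We
maintain three invariants.
\begin{enumerate}
\item[(I1)] There is a color $\gamma_a$ such that points in distinct cells of $E_a$
are related by $R_{\gamma_a}$ only.
\item[(I2)] If $a<b$, $x$ lies in an unused cell of $E_a$, and $y \in E_b$, then
$x \rR{i} y$ iff $a \rR{i} b$.
\item[(I3)] No point of a marker is $R_*$-below a point outside~$\Pi$.
\end{enumerate}

To build $E_0$, Builder uses the stock copies, one sweep at a time. Let $V$ be the
$*$-closure of the cells built so far. Inductively, $V$ is disjoint from the markers
and from the unused stock copies. Let $G$ be the next stock copy. Adding $V$ to
component $*$ turns any frame of $\Pi$ at a point of $G$ into a frame of the current
cover, with the same trace on~$G$. Hence $G$ is still free. Builder uses it by means
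of the frame obtained in this way from $U^G$. By Lemma~\ref{lem:tree}(b), the
assumption on $V$ is preserved. The invariants hold with $\gamma_0 = *$.

Now suppose that $Q$ appends a point $b$ to $\pi$, by a frame $U$ at $w$ and a
color~$\nu$. Choose $\gamma_b \neq \nu$. Builder obtains the cells of $E_b$ by using
cells of $E_w$, as follows.
\begin{itemize}
\item If $\nu \neq \gamma_w$, he always takes the first unused cell, and we set
$\nu' = \nu$.
\item If $\nu = \gamma_w$, he always takes the last unused cell, and we choose any
$\nu' \neq \gamma_w$.
\end{itemize}
Sweeps of $E_w$ give sweeps of $E_b$. Since
$\sum_{w<b<N} 3^{N-b} \leq (3^{N-w}-1)/2$, there are enough cells, and the middle
sweep of $E_w$ is never used.

Let $G$ be the cell to be used, and let $W$ be any frame of $G$, at a point~$p$.
Define $U'_i$ to be the $i$-closure of the union of the following sets:
\begin{enumerate}
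\item[(i)] $W_i$ and $\dn{i}p$;
\item[(ii)] the intervals $E_a$ with $a \in U_i$;
\item[(iii)] the cells of $E_w$ after $G$, if $i = \nu'$;
\item[(iv)] the cells of $E_b$ built so far, if $i = \gamma_b$.
\end{enumerate}
Together these sets cover every point other than~$p$. By (I1) and (I2), no point of
$G$ is $R_i$-below a point listed in (ii)--(iv). For (ii), this is because
$w \rR{i} a$ fails for $a \in U_i$. For (iii), it is because $\nu' \neq \gamma_w$,
and for (iv), because $\gamma_b \neq \nu$. Thus $U'$ is a frame with trace $W$
on~$G$. This shows that $G$ and its core are free. Builder uses the core by means of
$U'$, where $W$ extends the frame of~$\delta$.

Invariant (I1) follows from (iv). Invariant (I3) persists because every
$R_*$-predecessor of the new cell lies in the $*$-closure of the earlier cells. To
check (I2), let $x$ lie in an unused cell of $E_a$ other than $G$, where $a<b$.
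\begin{itemize}
\item Suppose $a \neq w$. If $a \in U_i$, then $x \in U'_i$ by (ii). Conversely, if
$x \in U'_i$, then by (I2), either $a \in U_i$, or $a$ is $R_i$-below $w$, $b$, or a
member of $U_i$. Each case gives $a \in U_i$, that is, $a \rR{i} b$.
\item Suppose $a = w$. For the same reasons as for $G$, the point $x$ is not
$R_i$-below a point of a later cell listed in (ii)--(iv). If $\nu = \gamma_w$, then
$x<G$, so $x$ enters $U'_i$ only through (i), exactly for $i = \nu$. If
$\nu \neq \gamma_w$, then $G<x$, so $x$ enters $U'_i$ only through (iii), again
exactly for $i = \nu$.
\end{itemize}
This proves (I2) for the new cell.

It remains to specify the information given to~$Q$. The tag of $a$ is the map
sending $\lambda$ to the state of the cell labeled $\lambda$ in the middle sweep
of~$E_a$.

We claim that this tag is a profile. The first condition holds because that cell is
at~$\lambda$. For the second, consider the moment when a cell is finished, and
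suppose that $u$ belongs to every coordinate of its state. By (I3), the $*$-closure
$V$ of all the cells is disjoint from $D_u$. Adding $V$ to frames of $\Pi$, as we
did for $E_0$, shows that $D_u$ is free. It also lifts $\delta$ on $D_u$ to a move
which relates all cells to the new point $t$ by $R_*$ only. Take an answer to this
move. The last cell is a final segment, so its core contains a copy of $M$ which is
free in the whole position. By Lemma~\ref{lem:probe}(a), $z \rS{j} t$ for some $z$
in the core and some $j \in J$. Since $u \in \st_j(z)$, a free point of $M^j_u$ is
$S_j$-below~$t$. This contradicts Lemma~\ref{lem:gadget}(b), and proves the claim.

Finally, suppose that $a_0 < a_1 < \dots$ are points of tag $c$ which $Q$ treats as
a play of $Q_{j(c)}$. Represent $a_s$ by the last point $z_s$ of the core of the
cell labeled $\lambda^c_s$ in the middle sweep of $E_{a_s}$. By (I2), the $z_s$
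induce the same cover as the $a_s$. By (\ref{eq:bad}) and~(\ref{eq:mono}), no two of
them are related by $S_{j(c)}$. Hence they form a legal position of the game without
$S_{j(c)}$, and we show this position to $Q_{j(c)}$.

When $Q$ halts, one such play is finished. Its representatives then contain a
complete run, inside a member of~$\Acal$. This contradicts (S1), and completes the
proof of Theorem~\ref{thm:game}. \qed
\end{proof}

\section{$\psrt^2_k$ and strategic immunity}\label{sec:imm}

We keep $K \geq 3$ fixed, and attach an immunity notion to the class of plans. Its
format, a tree of blocks with prescribed limit behavior, is adapted from the
requirements of Towsner~\cite{Towsner}. The new ingredients are the class of
permitted moves and Theorem~\ref{thm:game}.

Let $P$ be a plan of height $n$ over~$L$. A \emph{$P$-tree} is a non-empty set of
sequences of length at most $n$, closed under initial segments, whose entries are
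triples $(F,a,u)$ with $F \subseteq \omega$ finite, $a \in L$ and $u \in \omega$.
The number $u$ codes auxiliary data. We refer to the $F$ and the $a$ of the last
entry of a node as its \emph{set} and its \emph{letter}.

\begin{definition}[Strategic immunity]
Let $\vec A = (A_0,\dots,A_{K-1})$ be a tuple of subsets of~$\omega$. A node
$(F_x,a_x,u_x)_{x<m}$ of a $P$-tree is \emph{correct} if $F_x \cap A_i = \emptyset$
whenever $x<m$ and $x \rR{i} m$ fails in $P(a_0 \cdots a_{m-1})$. It is
\emph{essential} if for every $b$, it has a child whose set is $>b$. The tuple
$\vec A$ is \emph{strategically $Z$-immune} if for every plan $P$, every $Z$-c.e.\
$P$-tree has a correct node which is not essential.
\end{definition}

In this case, no $A_i$ has an infinite $Z$-c.e.\ subset~$H$. To see this, take a
plan of height $1$ over one letter in which $0 \rR{i} 1$ fails. Take the tree whose
nodes of length $1$ have the sets $\{x\}$ for $x \in H$. Its root is essential, and
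no other node is correct.

\begin{definition}[Preservation of strategic immunity]
A problem \emph{preserves strategic immunity for $K$-tuples} if, whenever a
$K$-tuple is strategically $Z$-immune, every $Z$-computable instance has a solution
$G$ such that the tuple is strategically $G \oplus Z$-immune.
\end{definition}

We begin with the negative result, which is a finite injury construction.

\begin{theorem}\label{thm:ground}
There is a computable stable $f : [\omega]^2 \to K$ such that the sets
$A_i = \{x : x \to_i y \text{ for infinitely many } y\}$ form a strategically
$\emptyset$-immune tuple.
\end{theorem}
\begin{proof}
List effectively all pairs $(P_e,T_e)$ of a plan and a c.e.\ $P_e$-tree. At each
stage, requirement $e$ holds a node $\tau \in T_e$, of some length $m$, and numbers
$s_0 < \dots < s_m$. It \emph{owns} the intervals $I_x = [s_x,s_{x+1})$ for $x<m$.
Initially, $\tau$ is the root and $s_0 = 0$.

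At stage $s$, look for the least $e<s$ whose node has a child, already enumerated in
$T_e$, with set contained in $[s_m,s)$. If there is one, then $e$ \emph{acts}: it
moves to this child and sets $s_{m+1} = s$. Every $e'>e$ is then reset to the root,
with $s_0 = s$. The owned intervals remain pairwise disjoint. Next, define $f(y,s)$
for $y<s$. If $y$ lies in the interval $I_x$ of a requirement $e$ whose current node
has letters $a_0,\dots,a_{m-1}$, let $f(y,s)$ be the least $i$ such that
$x \rR{i} m$ in $P_e(a_0 \cdots a_{m-1})$. If $y$ is not owned, let $f(y,s) = 0$.

The trees have finite height, so each requirement acts finitely often. When the
owner of $y$ is reset, $y$ passes to the higher priority requirement which acts.
Hence $y$ is either never owned or has a final owner, and $f$ is stable.

Let $\tau = (F_x,a_x,u_x)_{x<m}$ be the final node of~$e$. It is not essential,
since otherwise $e$ would act again. Put $I_m = [s_m,\infty)$. If $y \in I_x$ and
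$y' \in I_{x'}$ with $x<x' \leq m$, then $x \rR{f(y,y')} x'$ in
$P_e(a_0 \cdots a_{m-1})$. By transitivity, an $i$-path from $I_x$ to $I_m$ can
exist only if $x \rR{i} m$. Since $F_x \subseteq I_x$, the node $\tau$ is correct.
\qed
\end{proof}

An infinite $i$-path for this coloring is a subset of $A_i$. Hence $\psrt^2_K$ does
not preserve strategic immunity for $K$-tuples.

We turn to the positive results. Given $Z$, a \emph{$P$-operator} is a uniformly
$Z$-c.e.\ family of $P$-trees $T^E$, indexed by finite sets, such that
$T^E \subseteq T^{E'}$ when $E \preceq E'$. For infinite $G$, every
$G \oplus Z$-c.e.\ $P$-tree has the form $T^G = \bigcup_{E \preceq G} T^E$ for some
$P$-operator. As in~\cite{CJS}, we first reduce to stable colorings.

\begin{lemma}\label{lem:coh}
Let $\vec A$ be strategically $Z$-immune, and let $g : [\omega]^2 \to k$ be
$Z$-computable. There is an infinite set $C$ on which $g$ is stable and such that
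$\vec A$ is strategically $C \oplus Z$-immune.
\end{lemma}
\begin{proof}
Use Mathias forcing with conditions $(E,X)$, where $E$ is finite and $X>E$ is
infinite and $Z$-computable. A sufficiently generic $C$ is infinite and cohesive for
the $Z$-computable sets, so $g$ is stable on it.

Fix a condition $(E,X)$ and a $P$-operator~$T$. Form a $Z$-c.e.\ $P$-tree whose
nodes of length $m$ are the sequences $\tau$ of length $m$, with additional data
$E = E_0 \preceq E_1 \preceq \dots \preceq E_m \subseteq E \cup X$, such that
$\tau{\upharpoonright}x \in T^{E_x}$ for $x \leq m$. The set $E_{x+1}$ is coded in
entry~$x$. Take a correct node which is not essential. The condition
$(E_m, \{y \in X : E_m < \{y\}\})$ forces that $\tau$ is a correct node of $T^C$
which is not essential. Such conditions are therefore dense. \qed
\end{proof}

In the next proof, paths of different colors are extended to a common endpoint. This
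device comes from the split pairs of~\cite{LST} and their use
in~\cite{Patey,Towsner}.

\begin{theorem}\label{thm:preserve}
If $k<K$, then $\psrt^2_k$ preserves strategic immunity for $K$-tuples.
\end{theorem}
\begin{proof}
Let $\vec A$ be strategically $Z$-immune, and let $g : [\omega]^2 \to k$ be
$Z$-computable. By Lemma~\ref{lem:coh}, after enlarging $Z$ and restricting $g$, we
may assume that $g$ is stable. Discarding finitely many points and renaming, we may
assume that the limit colors are $0,\dots,k'-1$, where $1 \leq k' \leq k$, and that
each is the limit color of infinitely many points. For $j<k'$, let
\[
  V_j = \{x : x \to_j y \text{ for almost all } y\},
\]
where the paths are taken for~$g$. These sets are infinite and cover $\omega$, and
$V_j$ is downward closed under $\to_j$.

A \emph{$j$-condition} is a finite $j$-path which is empty or ends in $V_j$.
Conditions are ordered by end extension. For almost every $z$, a given $j$-condition
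extends to a $j$-path ending at~$z$. In particular, it has a proper extension which
is a $j$-condition, so a sufficiently generic filter yields an infinite
$j$-path~$G_j$.

Suppose that for some $j$, every $P$-operator $T$, for every plan $P$, has the
following property. Densely many $j$-conditions $p$ admit a correct $\tau \in T^p$
and a bound $b$ such that, for every $j$-condition $p' \succeq p$, the node $\tau$
has no child in $T^{p'}$ with set $>b$. Then $\vec A$ is strategically
$G_j \oplus Z$-immune, and we are done. Otherwise, for each $j<k'$ there are a plan
$P_j$, a $P_j$-operator $T_j$ and a $j$-condition $p_j$ such that:
\begin{itemize}
\item[$(\dagger)$] For every $j$-condition $p \succeq p_j$, every correct
$\tau \in T_j^p$ and every $b$, there is a $j$-condition $p' \succeq p$ such that
$\tau$ has a child in $T_j^{p'}$ with set $>b$.
\end{itemize}
We derive a contradiction. By Theorem~\ref{thm:game}, Builder wins the game for
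$P_0,\dots,P_{k'-1}$ within some number $N$ of rounds. View his strategy as a plan
$P$ of height $N$, whose letters code the answers of Painter. Thus $P(\sigma)$ is
the cover obtained from the answers $\sigma$ and Builder's next move. After a win or
an illegal answer, the plan continues with arbitrary moves.

Define a $Z$-c.e.\ $P$-tree $T$ as follows. In a node $(F_x,a_x,u_x)_{x<m}$, the
letters are legal answers, and so determine a position on $\{0,\dots,m-1\}$. The
number $u_x$ codes an integer $z_x$, and a pair $(p_{j,Y},\tau_{j,Y})$ for each
$j<k'$ and each $j$-run $Y$ with last point~$x$. Put $p_{j,\emptyset} = p_j$, and
let $\tau_{j,\emptyset}$ be the root. We require:
\begin{enumerate}
\item[(1)] $z_0 < \dots < z_{m-1}$, and $x \rS{j} y$ implies $z_x \to_j z_y$.
\item[(2)] Let $Y$ be a $j$-run with last point $x$, and let
$Y^- = Y \setminus \{x\}$. Then $p_{j,Y}$ is a $j$-path which extends $p_{j,Y^-}$
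and ends at $z_x$. Moreover, $\tau_{j,Y}$ is a child of $\tau_{j,Y^-}$ in
$T_j^{p_{j,Y}}$, with letter $\ell_j(Y)$ and with set contained in $F_x$.
\end{enumerate}
The node $\tau_{j,Y}$ has length $|Y|$, which cannot exceed the height of $P_j$. So
no run is complete, and every node of $T$ has length less than~$N$.

We show that every correct node of $T$ is essential. Take such a node, of length
$m$, and a bound~$b$. Builder appends the point~$m$. Let Painter declare
$x \rS{j} m$ iff $z_x \in V_j$. This is legal by (1) and the properties of the
$V_j$. It also determines which sets $Y \cup \{m\}$ are $j$-runs, since this does
not depend on the letters of sets containing~$m$.

Consider such a run $Y \cup \{m\}$, where $Y$ may be empty. The path $p_{j,Y}$ is a
$j$-condition, by our choice of $S_j$. The cover on $Y \cup \{m\}$ is $P_j(\sigma)$,
where $\sigma$ lists the letters of $\tau_{j,Y}$. The sets along $\tau_{j,Y}$ are
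contained in the corresponding $F_x$ for $x \in Y$. Hence $\tau_{j,Y}$ is correct.
By $(\dagger)$, it has a child with set $>b$ in $T_j^{p'}$, for some $j$-condition
$p' \succeq p_{j,Y}$. Take this child as $\tau_{j,Y \cup \{m\}}$, and its letter as
$\ell_j(Y \cup \{m\})$.

Choose the remaining letters arbitrarily, and let $F_m$ be the union of the sets of
these finitely many children. Choose $z_m$ above the previous $z_x$, and so large
that each $p'$ extends to a path of its color ending at $z_m$, and that
$z_x \to_j z_m$ whenever $z_x \in V_j$. We obtain a child of our node in $T$ with
$F_m > b$. This contradicts the strategic $Z$-immunity of~$\vec A$. \qed
\end{proof}

Randomness is handled by the Lebesgue density theorem, as in~\cite{Patey}.

\begin{theorem}\label{thm:random}
If $\vec A$ is strategically $Z$-immune, then it is strategically
$G \oplus Z$-immune for almost every $G \in 2^\omega$. Consequently, $\wwkl$
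preserves strategic immunity for $K$-tuples.
\end{theorem}
\begin{proof}
Here we index operators by binary strings. Fix a plan $P$ of height $n$ over $L$,
and a $P$-operator~$T$. Let $\Scal$ be the Borel class of all $G$ such that every
correct node of $T^G$ is essential. It suffices to show that $\Scal$ is null.
Suppose not, and let $\varepsilon_m = (2|L|)^{-m}$. Choose a string $\rho_0$ above
which the complement of $\Scal$ has relative measure less than $\varepsilon_n/2$.
All measures below are relative to the cylinder of~$\rho_0$.

Define a $Z$-c.e.\ $P$-tree as follows. In a node $(F_x,a_x,u_x)_{x<m}$, the number
$u_x$ codes a finite set $\Sigma_{x+1}$ of pairs $(\rho,\tau)$ with
$\tau \in T^\rho$. The set $\Sigma_0$ consists of $\rho_0$ paired with the root. We
require that the strings of $\Sigma_{x+1}$ cover measure at least
$\varepsilon_{x+1}$. We also require that for each $(\rho,\tau) \in \Sigma_{x+1}$,
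there is $(\rho',\tau') \in \Sigma_x$ such that $\rho' \preceq \rho$ and $\tau$ is a
child of $\tau'$, with letter $a_x$ and with set contained in $F_x$.

Take a correct node of length $m$ and a bound~$b$. Every $\tau$ occurring in
$\Sigma_m$ is correct. So if $(\rho,\tau) \in \Sigma_m$ and $G \in \Scal$ extends
$\rho$, then a longer initial segment of $G$ yields a child of $\tau$ with set $>b$.
These sets $G$ have measure greater than $\varepsilon_m/2$. Thus $m<n$, and finitely
many of these initial segments cover measure greater than $\varepsilon_m/2$. For
some letter, those which yield a child with that letter cover measure at least
$\varepsilon_{m+1}$. They define a child of our node with set $>b$. So every correct
node is essential, a contradiction.

The last assertion follows because a class of positive measure meets every class of
measure one. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:strict}]
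Let $K = k+1$, and take $f$ and $\vec A$ from Theorem~\ref{thm:ground}. By
Theorems~\ref{thm:preserve} and~\ref{thm:random}, we can build
$\emptyset = Z_0 \leq_T Z_1 \leq_T \cdots$ such that $\vec A$ is strategically
$Z_s$-immune for every $s$, and every $Z_s$-computable instance of $\psrt^2_k$ or of
$\wwkl$ has a solution computable from some $Z_t$. The sets computable from some
$Z_s$ form an $\omega$-model of $\rca + \psrt^2_k + \wwkl$. This model contains no
infinite subset of any $A_i$, and hence no infinite monochromatic path for~$f$. \qed
\end{proof}

The termination theorem of Podelski and Rybalchenko~\cite{PR}, for $k$ relations,
says that a relation is well-founded if its transitive closure is contained in a
union of $k$ well-founded relations. Steila and Yokoyama~\cite{SY} proved it
equivalent to $\psrt^2_k$ over $\rca$.

\begin{corollary}
For every $k \geq 2$, the termination theorem for $k$ relations does not imply the
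termination theorem for $k+1$ relations over $\rca + \wwkl$.
\end{corollary}

\section{Pseudo Ramsey's theorem with compactness}

We do not know whether $\wwkl$ can be replaced by $\wkl$ in
Theorem~\ref{thm:strict}, so Towsner's separations~\cite{Towsner} in the presence of
$\wkl$ do not follow from ours. In the proof of Theorem~\ref{thm:random}, different
oracles propose different letters, and we keep a letter proposed by a class of large
measure. For an arbitrary $\Pi^0_1$ class, the oracles proposing the chosen letter
may all leave the class later, after the corresponding move has been made.

\begin{question}
Does $\psrt^2_k + \wkl$ imply $\psrt^2_{k+1}$ over $\rca$? In particular, does
$\ads + \wkl$ imply $\psrt^2_3$?
\end{question}

\end{document}
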